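\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{condition}{Condition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\title{Mixing does not imply physical dependence:\\
optimal coupling rates for dependent errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Asymptotic theory for regression with dependent errors assumes either that the
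errors are mixing, or that they are functions of independent innovations whose
influence decays with distance. The second property is known not to imply the
first. We show that the first does not imply the second, however the innovations
and the filter are chosen. There is a bounded $1$-dependent sequence, and there
is an eight-valued sequence with arbitrarily fast $\psi$-mixing, whose physical
dependence measures of every order $q>1$ are not summable in any representation,
causal or not. We also find the coupling rate that mixing does guarantee. If the
$\beta$-mixing coefficients are summable, there is a representation in which
resampling all innovations beyond lag $k$ changes an observation with probability
$O(1/k)$, and no faster rate holds in general. On $\Z^d$, $d\ge2$, we construct a
finite-valued $2$-dependent field that has no summable representation of order
two, and for which every finitary coding radius has infinite second moment.
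\end{abstract}

\section{Introduction}\label{sec:intro}

Inference for the nonparametric location-scale model
\[
Y_{i,j}=\mu(x_{i,j})+s(x_{i,j})e_{i,j}
\]
needs an assumption on the dependence among the errors of each subject $i$. Two
kinds of assumption are in common use. The older one is a mixing condition, which
says that distant parts of the error process are nearly independent. In median
and quantile regression it is used by Truong and Stone \cite{TS}, Honda
\cite{Honda}, Cai \cite{Cai} and, for spatial data, Hallin, Lu and Yu \cite{HLY}.
The newer one, developed by Wu \cite{Wu}, writes the errors as the output of a
filter driven by independent innovations,
\begin{equation}\label{eq:filter}
e_j=G(\ldots,\eps_{j-1},\eps_j,\eps_{j+1},\ldots),
\end{equation}
and requires that resampling distant innovations has little effect. Zhao, Wei and
Lin \cite{ZWL} derive uniform Bahadur representations for the L-1 estimates of
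$\mu$ and $s$ when this effect decays exponentially. Summable or polynomially
decaying effects give central limit theorems for random fields \cite{EVW},
optimal strong approximations \cite{BLW}, and optimal Berry--Esseen and moderate
deviation bounds \cite{J16,J26}.

This article asks how general the second framework is. It contains processes that
are not mixing, such as the autoregression of Andrews \cite{Andrews}, and this is
one of the reasons given in \cite{ZWL} for adopting it. If it also contained every
process that mixes fast enough, the theorems above would apply to all such
processes, and they would need no separate proofs under mixing. The question is
difficult because a process has many representations. A negative answer must rule
out every choice of innovations and every filter.

Several earlier results bear on the question. By Friedman and Ornstein
\cite{FO}, a finite-valued $\beta$-mixing sequence has a representation
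(\ref{eq:filter}), but no rate is asserted. Spinka \cite{Spinka} proved that
finitely dependent fields with countably many values are finitary factors of
i.i.d.\ fields; the coding radius in his construction has a heavy tail. In the
other direction, there are $1$-dependent sequences for which $G$ cannot have finite
range \cite{AGKV,BGM,HL}. That is compatible with exponential decay, and some
finitely dependent colorings do have codings with exponential tails \cite{HHL}.
Doukhan and Truquet \cite{DT} recently exhibited a uniformly ergodic Markov chain
whose natural representation has badly behaved dependence coefficients, and they
stress that the coefficients belong to the representation and not to the law.
Heinrichs \cite{Hei} derives mixing from physical dependence under density
assumptions, and quotes Hill \cite{Hill} for a converse. We know of no earlier
example of a finitely dependent or exponentially mixing process for which
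exponential decay fails in every representation.

We answer the question in the negative and determine what holds instead.
Theorem \ref{thm:upper} represents every sequence with summable $\beta$-mixing
coefficients so that the coupling at lag $k$ fails with probability $O(1/k)$.
Theorems \ref{thm:onedep} and \ref{thm:psi} show that this rate is optimal, even
for $1$-dependent sequences and for finite-valued sequences with arbitrarily fast
$\psi$-mixing. The same examples have non-summable physical dependence measures
in every representation. Hence no condition on the mixing coefficients of the
observations implies Wu's stability condition of any order $q>1$.
Theorem \ref{thm:field} gives a spatial example that is both finite-valued and
finitely dependent.

Our examples hide parity checks on long intervals or on percolation clusters.
Parity constraints are a classical source of processes with limited dependence;
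see Janson \cite{Janson}. The new step is to make the value of each check a
generic function of many independent labels. The fact that a random function
has small bias on large rectangles, familiar from communication complexity (Chor and
Goldreich \cite{CG}), then gives a lower bound on the joint influence of two sets
of innovations, valid for all representations at once. The positive result
combines hierarchical merging, as in \cite{Spinka}, with Goldstein's maximal
coupling \cite{Gold}.

Section \ref{sec:dep} defines the dependence conditions. Section \ref{sec:upper}
gives the positive result and Section \ref{sec:lower} the lower bounds. Section
\ref{sec:spatial} treats spatial data and lists what remains open. All proofs are
in Section \ref{sec:proof}.

\section{Error dependence structure}\label{sec:dep}

Write $a\vee b$ and $a\wedge b$ for the maximum and minimum, $|j|$ for the
supremum norm of $j\in\Z^d$, $|A|$ for the cardinality of a set $A$, and
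$\|Z\|_q=(\E|Z|^q)^{1/q}$ for $q>0$. Intervals of sites are intervals of
integers.

Let $\{e_i\}_{i\in\Z^d}$ be a real-valued stationary process. A
\emph{representation} of it consists of independent random elements
$\eps=\{\eps_j\}_{j\in\Z^d}$, with values in arbitrary measurable spaces, and
measurable functions $G_i$ such that $\{G_i(\eps)\}$ has the law of $\{e_i\}$. We
then identify $e_i$ with $G_i(\eps)$. The representation is \emph{stationary} if
the $\eps_j$ are i.i.d.\ and the $G_i$ are the shifts of one function, as in
(\ref{eq:filter}). For $d=1$ it is \emph{causal} if $G_i$ involves only $\eps_j$,
$j\le i$. Our positive result gives a stationary representation. Our lower bounds
cover all representations, including the time-varying filters allowed in
\cite{J26}.

Let $\eps'$ be an independent copy of $\eps$. For $E\subset\Z^d$, let $e_i^E$ be
the value of $G_i$ when $\eps_j$ is replaced by $\eps'_j$ for all $j\in E$. Write
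$e_i(k)$ for $e_i^E$ with $E=\{j:|j-i|>k\}$. The coupling error and the physical
dependence measure are
\[
\theta_q(k)=\sup_i\|e_i-e_i(k)\|_q,\qquad
\delta_q(j)=\sup_i\bigl\|e_i-e_i^{\{i-j\}}\bigr\|_q .
\]

\begin{condition}\label{con:gmc}
$\theta_q(k)=O(\rho^k)$ for some $q>0$ and $\rho\in(0,1)$.
\end{condition}

\begin{condition}\label{con:stable}
$\sum_{j\in\Z^d}\delta_q(j)<\infty$ for a given $q\ge1$.
\end{condition}

Condition \ref{con:gmc} is the dependence assumption of \cite{ZWL}. Condition
\ref{con:stable} is the stability condition of \cite{Wu,EVW}. It becomes stronger
as $q$ increases, and central limit theory uses it with $q\ge2$.

For $d=1$, let $\beta(k)$ be the total variation distance, taken as a supremum
over events, between the joint law of $\{e_i\}_{i\le0}$ and $\{e_i\}_{i\ge k}$
and the product of their laws. Let
\[
\psi(k)=\sup\Bigl|\frac{\p(A\cap A')}{\p(A)\p(A')}-1\Bigr|,
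\]
the supremum being over events $A\in\sigma(e_i,i\le0)$ and
$A'\in\sigma(e_i,i\ge k)$ of positive probability. This coefficient dominates the
$\alpha$-, $\beta$-, $\rho$- and $\phi$-mixing coefficients \cite{Bradley}. A
process on $\Z^d$ is \emph{$m$-dependent} if its restrictions to any two sets at
distance greater than $m$ are independent.

\subsection{Some examples}

\begin{example}[Block factors]
If $G$ in (\ref{eq:filter}) has finite range, the process is $m$-dependent for
some $m$, and $\theta_q(k)=0$ for large $k$. These are the $m$-dependent errors
treated in Example 2.1 of \cite{ZWL}.
\end{example}

\begin{example}[Finitary factors]\label{ex:finitary}
In a stationary representation, the \emph{coding radius} $R$ is the least $k$
such that the observed values of $\eps_j$, $|j|\le k$, determine $e_0$. The
representation is finitary if $R<\infty$ almost surely. We always have
$\p\{e_0\ne e_0(k)\}\le\p(R>k)$, so a lower bound for the coupling error is also
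one for the tail of $R$.
\end{example}

\begin{example}[A parity check]
Let $V_1,\ldots,V_L,B_1,\ldots,B_L$ be fair bits, independent except for the
constraint $(-1)^{B_1+\cdots+B_L}=f(V_1,\ldots,V_L)$, where $f$ takes the values
$\pm1$. If one site is deleted, the remaining bits are independent. So mixing
coefficients with a gap do not detect the constraint. One way to generate the
bits is to let the last site compute $f$, but then that site feels $L$
innovations. For special $f$, such as the parity of the $V_i$, the computation
can be shared among neighbors. We shall see that for a typical $f$ it cannot.
\end{example}

\section{Coupling of mixing errors}\label{sec:upper}

We begin with what mixing does give. No moment or density assumption is needed.

\begin{theorem}\label{thm:upper}
Let $\{e_i\}_{i\in\Z}$ be stationary with $\sum_{t\ge1}\beta(t)/t<\infty$. Then
it has a stationary representation such that
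\[
\p\{e_0\ne e_0(k)\}\le 8\sum_{t\ge1}\frac{\beta(t)}{t\vee k},\qquad k\ge1 .
\]
\end{theorem}

If $\sum_t\beta(t)<\infty$, the bound is $O(1/k)$. For bounded errors this gives
\begin{equation}\label{eq:rate}
\theta_q(k)^q=O(1/k)\qquad\text{for every }q>0 .
\end{equation}
The bound does not improve when $\beta(t)$ decays exponentially, or when it
vanishes for $t\ge2$. The next section shows that this is not a defect of the
construction.

\section{Mixing errors with no stable representation}\label{sec:lower}

Fix any sequence $a_k>0$ with $ka_k\to0$.

\begin{theorem}\label{thm:onedep}
There is a stationary $1$-dependent sequence with values in $[0,1]$ that has a
stationary causal representation, and such that every representation satisfies
\begin{enumerate}
\item[(i)] $\sum_{j\in\Z}\delta_q(j)=\infty$ for every $q>1$;
\item[(ii)] $\limsup_{k\to\infty}\theta_q(k)^q/a_k=\infty$ for every $q>0$.
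\end{enumerate}
\end{theorem}

That sequence stores a check of each scale in a different digit of $e_i$. If
exact independence across a gap is relaxed by any positive amount, finitely many
values are enough.

\begin{theorem}\label{thm:psi}
Let $\bar\psi_k$, $k\ge1$, be any positive numbers. There is a stationary
sequence with values in $\{0,1,\ldots,7\}$ and with $\psi(k)\le\bar\psi_k$ for
all $k\ge1$, such that every representation satisfies {\rm(i)} and {\rm(ii)} of
Theorem \ref{thm:onedep}.
\end{theorem}

By (ii), the rate in (\ref{eq:rate}) cannot be replaced by any given rate
$o(1/k)$. With $a_k=k^{-2}$ we see that Condition \ref{con:gmc} fails in every
representation. This also happens for errors with a smooth density, as assumed in
\cite{ZWL}.

\begin{corollary}\label{cor:normal}
There is a stationary $1$-dependent sequence of standard normal variables that
has a stationary causal representation, and such that no representation
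satisfies Condition \ref{con:gmc}.
\end{corollary}

\begin{remark}
Quantile regression depends on the errors through the indicators
$\mathbf 1_{e_i\le x}$. In Theorem \ref{thm:psi} we have
$e_i=\sum_{x=0}^6(1-\mathbf 1_{e_i\le x})$. So in every representation of
$\{e_i\}$, and for every $q>1$, at least one of the seven indicator processes
violates Condition \ref{con:stable}.
\end{remark}

\begin{remark}\label{rem:q1}
For the sequence of Theorem \ref{thm:onedep}, the restriction $q>1$ is needed.
The causal representation in the proof has $\sum_j\delta_1(j)<\infty$.
\end{remark}

\section{Extension to the spatial setting and conclusion}\label{sec:spatial}

Section 6 of \cite{ZWL} proposes a version of Condition \ref{con:gmc} for
innovations indexed by a lattice. In that setting one example combines the
features of Theorems \ref{thm:onedep} and \ref{thm:psi}.

\begin{theorem}\label{thm:field}
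Let $d\ge2$. There are a stationary $2$-dependent field on $\Z^d$ with values in
$\{0,1,\ldots,7\}$ and a constant $c>0$ such that every representation satisfies
\[
\sum_{j\in\Z^d}\delta_2(j)=\infty
\qquad\text{and}\qquad
\sup_i\p\{e_i\ne e_i(k)\}\ge c\,k^{-2}\quad\text{for all }k\ge1 .
\]
\end{theorem}

This field is a finitary factor of an i.i.d.\ field, as it must be by
\cite{Spinka}. By Example \ref{ex:finitary}, every coding radius satisfies
$\p(R>k)\ge ck^{-2}$, and so $\E R^2=\infty$. Thus Spinka's theorem cannot be
strengthened to give exponential tails, or finite expected coding volume, in any
dimension $d\ge2$.

Together with the example of Andrews, our results show that neither of the two
frameworks for dependent errors contains the other, at any mixing rate. A theorem
proved under Condition \ref{con:gmc}, or under Condition \ref{con:stable} with
$q>1$, cannot be transferred to all rapidly mixing errors by a better choice of
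innovations.

Two questions remain open. We do not know whether every finite-valued
$m$-dependent sequence on $\Z$ has a representation satisfying Condition
\ref{con:gmc}. We also do not know whether every bounded $m$-dependent sequence
has one satisfying Condition \ref{con:stable} with $q=1$.

\section{Technical proofs}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:upper}}

We use Goldstein's theorem \cite{Gold}; see also \cite{Berbee} and
\cite[Chapter 4]{Thor}. It states that two random sequences in a standard Borel
space can be coupled so that, for all $t$ simultaneously, the probability that
they differ at some index $\ge t$ equals the total variation distance between the
laws of their tails from index $t$.

Let $\nu_p$ be the law of $(e_1,\ldots,e_p)$. Consider sequences
$(Z_1,\ldots,Z_r,Y)$ whose last term is $Y\in\R^p$, under the two laws
$(Y,Z)\sim\nu_p\otimes\nu_r$ and $(Y,Z)\sim\nu_{p+r}$. The tails from index
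$t\le r$ are at distance at most $\beta(t)$, and the last terms have the same
law. Disintegrating Goldstein's coupling gives a measurable map $H_{p,r}$ with
the following property. If $(Y,Z)\sim\nu_p\otimes\nu_r$ and $\zeta$ is an
independent uniform variable, then $Z'=H_{p,r}(Y,Z,\zeta)$ satisfies
\begin{equation}\label{eq:merge}
(Y,Z')\sim\nu_{p+r},\qquad \p(Z'_t\ne Z_t)\le\beta(t),\quad 1\le t\le r .
\end{equation}

Let $\eps_i=(\xi_i,\zeta_i,Y_i)$ be i.i.d.\ with independent components, where
$\xi_i$ and $\zeta_i$ are uniform on $[0,1]$ and $Y_i\sim\nu_1$. Think of $\xi_i$
as a mark on the cut between sites $i-1$ and $i$. Let $i^-<i<i^+$ be the nearest
indices with marks smaller than $\xi_i$, and call $K_i=[i^-,i^+-1]$ a block. Any
two blocks are nested or disjoint, and every finite interval lies in a block.
Each of the two parts $[i^-,i-1]$ and $[i,i^+-1]$ of $K_i$ is a single site or a
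smaller block.

Give the single site $i$ the value $Y_i$. Define a configuration on each block
$K_i$ recursively: keep the configuration on its left part, and modify the one on
its right part by the map in (\ref{eq:merge}) with $\zeta=\zeta_i$. Call this
operation merge $i$. Given the marks, the two parts use disjoint sets of
independent variables. So by induction the configuration on $K_i$ has
conditional law $\nu_{|K_i|}$.

Since $\p(0^+\ge t)=1/t$, and likewise on the left, $\p(|K_0|>k)\le4/k$. By
stationarity and (\ref{eq:merge}),
\begin{align}
\sum_i\p(\text{merge $i$ changes site }0,\ |K_i|>k)
&=\sum_{t\ge1}\p(\text{merge $0$ changes site }t-1,\ |K_0|>k)\notag\\
&\le\sum_{t\ge1}\beta(t)\,\p(0^+\ge t,\ |K_0|>k)
\le4\sum_{t\ge1}\frac{\beta(t)}{t\vee k}.\label{eq:transport}
\end{align}
With $k=1$ this shows that each site changes only finitely often as the blocks
containing it grow. Let $e_i$ be its final value. This defines a stationary
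representation of some process. The process has the required law, because the
configuration on the smallest block containing $[-T,T]$ has the required law on
$[-T,T]$ and converges sitewise as $T\to\infty$.

The value at site $0$ in the largest block of length at most $k$ containing $0$,
or $Y_0$ if there is no such block, is a function of $\eps_j$, $|j|\le k$. It
differs from $e_0$ with probability at most (\ref{eq:transport}), and the same is
true with $e_0(k)$ in place of $e_0$. This proves the theorem. \qed

\subsection{Inequalities valid for all representations}

In this subsection $X_i=(U_i,V_i,B_i)$, $i\in\Z^d$, is a field with values in
$\cA=\{0,1\}^3$, given as a function of independent innovations
$\{\eps_j\}_{j\in\Z^d}$. We call the $V_i$ \emph{labels} and assume that they are
i.i.d.\ fair bits. Put
\[
I(i,E)=\p(X_i\ne X_i^E),\qquad \eta(k)=\sup_i\p\{X_i\ne X_i(k)\}.
\]
Since $1-I(i,E)=\sum_{x\in\cA}\E[\p(X_i=x\mid\eps_j,j\notin E)^2]$, Jensen's
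inequality shows that $I(i,E)$ increases with $E$. Also
\begin{equation}\label{eq:subadd}
I(i,E)\le\sum_{j\in E}I(i,\{j\}).
\end{equation}
For finite $E$, replace the innovations one at a time. For infinite $E$, first
approximate $X_i$ in probability by a function of finitely many innovations.

A \emph{pattern} is a finite set $W\subset\Z^d$ with a labeling
$v\in\{0,1\}^W$, taken up to translation. Let $f$ be a function from patterns to
$\{-1,1\}$. Let $\Lambda\subset\Z^d$ have $n\ge2$ sites. A \emph{test} on
$\Lambda$ is a rule, not involving $f$, that assigns to some configurations
$x=(u,v,b)\in\cA^\Lambda$ a set $W(x)\subset\Lambda$ and a sign $s(x)$. Its value
is
\[
\Phi_f(x)=s(x)\,f\bigl(W(x),v_{W(x)}\bigr)
\]
on those configurations, and $0$ on the others. Put $m_n=\lceil10\log_2n\rceil$.
A pair of disjoint sets $J_1,J_2\subset\Lambda$ is \emph{admissible} if $W(x)$,
whenever it is defined, has at least $m_n$ sites in each of them.

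\begin{lemma}\label{lem:key}
Fix a test and let the values of $f$ be independent fair signs. With probability
at least $1-e^{-n}$, the function $f$ has the following property. For every field
$X$ as above, every admissible pair $J_1,J_2$ and all disjoint sets
$E_1,E_2\subset\Z^d$,
\begin{equation}\label{eq:key}
|\E\Phi_f(X_\Lambda)|\le\frac4{\sqrt n}
+2\sum_{i\in\Lambda\setminus(J_1\cup J_2)}I(i,E_1)\wedge I(i,E_2)
+2\sum_{r=1}^2\sum_{i\in J_r}I(i,E_r^c).
\end{equation}
\end{lemma}

We call such an $f$ \emph{good} for the test. In (\ref{eq:key}) the function $f$
is fixed, and the law of $X$ may depend on it.

\begin{proof}
\emph{Step 1: the choice of $f$.} Let $M=n^2$. An \emph{array} consists of a
partition $\Lambda=T_1\cup T_2$ and configurations
$y^1,\ldots,y^M\in\cA^{T_1}$ and $z^1,\ldots,z^M\in\cA^{T_2}$. Call it
\emph{separated} if the patterns selected by the test on the $M^2$ configurations
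$(y^s,z^t)$ are distinct, ignoring configurations on which none is selected. For
a separated array, $\sum_{s,t}\Phi_f(y^s,z^t)$ is a sum of at most $M^2$
independent fair signs. By Hoeffding's inequality, the bound
\begin{equation}\label{eq:array}
\Bigl|M^{-2}\sum_{s,t}\Phi_f(y^s,z^t)\Bigr|\le3n^{-1/2}
\end{equation}
fails with probability at most $2\exp(-9n^3/2)$. There are at most $2^n8^{n^3}$
arrays. So with probability at least $1-e^{-n}$, (\ref{eq:array}) holds for all
separated arrays. Fix such an $f$.

\emph{Step 2: independent halves.} Let $T_1\supset J_1$ and $T_2\supset J_2$
partition $\Lambda$. Let $Y\in\cA^{T_1}$ and $Z\in\cA^{T_2}$ be independent, and
suppose that the labels of $Y$ on $J_1$ are uniform, as are those of $Z$ on
$J_2$. We claim that
\begin{equation}\label{eq:rect}
|\E\Phi_f(Y,Z)|\le4n^{-1/2}.
\end{equation}
Take independent copies $Y^1,\ldots,Y^M$ and $Z^1,\ldots,Z^M$. Consider two pairs
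$(s,t)$ and $(s',t')$ with $t\ne t'$, and condition on all copies except $Z^t$.
The pattern selected on $(Y^{s'},Z^{t'})$, if any, is then fixed. It has at most
$n$ translates in $\Lambda$. If the same pattern is selected on $(Y^s,Z^t)$, then
for one of these translates at least $m_n$ labels of $Z^t$ on $J_2$ take
prescribed values. This has probability at most $n2^{-m_n}$. The case $s\ne s'$
is symmetric. Hence the random array is separated except with probability at
most $M^4n2^{-m_n}\le1/n$. Taking expectations and using (\ref{eq:array}) gives
(\ref{eq:rect}).

\emph{Step 3: reduction to independent halves.} Put $J_r$ in $T_r$. Put any other
site $i\in\Lambda$ in $T_1$ if $I(i,E_2)\le I(i,E_1)$, and in $T_2$ otherwise.
Let $\eps',\eps^{(1)},\eps^{(2)}$ be independent copies of $\eps$, and define
$\tilde X_i$ for $i\in\Lambda$ as follows.
\begin{itemize}
\item For $i\in T_1\setminus J_1$, replace the innovations in $E_2$ by those of
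$\eps'$.
\item For $i\in T_2\setminus J_2$, replace the innovations in $E_1$ by those of
$\eps'$.
\item For $i\in J_r$, replace the innovations outside $E_r$ by those of
$\eps^{(r)}$.
\end{itemize}
Then $2\p(\tilde X\ne X_\Lambda)$ is at most the sum of the last two terms in
(\ref{eq:key}).

Let $\cG$ be generated by $\eps'$ and the $\eps_j$ with $j\notin E_1\cup E_2$.
Given $\cG$, the configuration $\tilde X_{T_r}$ is a function of
$(\eps_{E_r},\eps^{(r)})$. So $\tilde X_{T_1}$ and $\tilde X_{T_2}$ are
conditionally independent. Moreover $\tilde X_{J_r}$ is the restriction of a copy
of $X$ that is independent of $\cG$, so its labels are conditionally uniform.
Apply (\ref{eq:rect}) conditionally on $\cG$ to obtain (\ref{eq:key}).
\end{proof}

We use (\ref{eq:key}) in two ways. For the first, write $i_1$ for the first
coordinate of $i$, and suppose that an admissible pair satisfies
$J_1\subset\{i_1<-2k\}$ and $J_2\subset\{i_1>2k\}$. Take $E_1=\{j_1<-k\}$ and
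$E_2=\{j_1>k\}$. By the monotonicity of $I$, every summand in (\ref{eq:key}) is
at most $\eta(k)$. Therefore
\begin{equation}\label{eq:half}
|\E\Phi_f(X_\Lambda)|\le4n^{-1/2}+2n\,\eta(k).
\end{equation}
The second use requires sets $E_1,E_2$ adapted to the representation.

\begin{lemma}\label{lem:sets}
Let $1<q\le2$ and $\gamma=(q-1)^2/(q+1)$. Suppose that
$I(i,\{j\})\le\delta(i-j)^q$ for all $i,j$, where $\delta\ge0$ and
$\Delta=\sum_j\delta(j)<\infty$. Let $J,S\subset\Z^d$ be finite and nonempty, with
$|S|\ge(8|J|^2)^3$. Then there is $z\in S$ for which $J_1=J$ and $J_2=z+J$ are
disjoint, and there are disjoint sets $E_1,E_2$, such that
\[
\sum_{i\in\Z^d}I(i,E_1)\wedge I(i,E_2)+\sum_{r=1}^2\sum_{i\in J_r}I(i,E_r^c)
\le10\,|J|^2\Delta^q|S|^{-\gamma}.
\]
\end{lemma}

\begin{proof}
Put $s=|S|^{(q-1)/(q+1)}\le|S|^{1/3}$ and
$D=\{0\}\cup\{j:\delta(j)>\Delta/s\}$. Then $|D|\le2s$ and
\[
\sum_{j\notin D}\delta(j)^q\le\Delta^qs^{1-q}=\Delta^q|S|^{-\gamma}.
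\]
Let $E_1=J-D=\{i-j:i\in J,j\in D\}$ and $E_2=z+E_1$. Then $J_r\subset E_r$, and by
(\ref{eq:subadd}) the double sum in the lemma is at most
$2|J|\Delta^q|S|^{-\gamma}$ for every $z$.

For nonnegative numbers we have
$(\sum_x\alpha_x)\wedge(\sum_y\alpha'_y)\le\sum_{x,y}\alpha_x\wedge\alpha'_y$ and
$(\alpha\wedge\alpha')^q\le\alpha(\alpha')^{q-1}$. With (\ref{eq:subadd}) and
H\"older's inequality, these give
\begin{align*}
\sum_{z\in S}\sum_iI(i,E_1)\wedge I(i,z+E_1)
&\le\sum_{x,y\in E_1}\sum_i\delta(i-x)\sum_{z\in S}\delta(i-z-y)^{q-1}\\
&\le|E_1|^2\Delta^q|S|^{2-q}.
\end{align*}
The sets $E_1$ and $z+E_1$ meet for at most $|E_1|^2\le4s^2|J|^2\le|S|/2$ values
of $z$. For one of the remaining $z\in S$, the first sum in the lemma is at most
\[
2|E_1|^2\Delta^q|S|^{1-q}\le8|J|^2\Delta^qs^2|S|^{1-q}
=8|J|^2\Delta^q|S|^{-\gamma}. \qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{thm:onedep}--\ref{thm:psi} and Corollary
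\ref{cor:normal}}

Let $U_i,V_i$, $i\in\Z$, be independent fair bits. For each \emph{level}
$h\ge1$ we shall choose a bias $\lambda_h\in(0,1]$, a length
$L_h=2^{\ell_h-1}>L_{h-1}$, with $L_0=1$, and a word $c_h\in\{0,1\}^{L_h}$. We
require
\begin{equation}\label{eq:growth}
L_h\ge2^{h+6}\vee(3^h/\lambda_h)^h,\qquad
L_h\,a_{L_h/16}\le3^{-h^2}\lambda_h .
\end{equation}
Once $\lambda_h$ is fixed, (\ref{eq:growth}) holds for all sufficiently large
$L_h$.

An interval of $L_h$ sites is a \emph{cell of level $h$} if on it $U$ reads
$0^{\ell_h}1w1$, where $w$ is a word without $\ell_h$ consecutive zeros. These
words form a synchronizing code in the sense of Gilbert \cite{Gilbert}. We need
three properties.
\begin{itemize}
\item Whether an interval is a cell depends only on $U$ in that interval.
\item Cells of the same level are disjoint. Indeed, any $\ell_h$ consecutive
sites that start inside a cell, but not at its first site, carry a $1$.
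\item A given interval of $L_h$ sites is a cell with probability at least
$2^{-\ell_h-2}(1-L_h2^{-\ell_h})=1/(16L_h)$.
\end{itemize}
For a cell $W$ of level $h$, put $\lambda_W=\lambda_h$, and let
$c_W\in\{0,1\}^\Z$ be the word $c_h$ placed on $W$, with zeros elsewhere. Given a
sequence of bits $B$, define the check
\[
\chi_W=f(W,V_W)\,(-1)^{\sum_ic_W(i)B_i}.
\]

\begin{lemma}\label{lem:levels}
Under (\ref{eq:growth}), $f$ can be chosen so that the following holds. Let
$\{e_i\}$ be a stationary sequence. Suppose that for each $h$ there is a
measurable map $\pi_h$ such that $\pi_h(e_i)=(U_i,V_i,B_i^{(h)})$, with $U,V$ as
above, and such that the checks computed from $B^{(h)}$ satisfy
\begin{equation}\label{eq:bias}
\E(\chi_W\mid U,V)=\lambda_h\qquad\text{for every cell $W$ of level $h$}.
\end{equation}
Then in every representation of $\{e_i\}$, the coefficient $\eta_h$ of the
sequence $\{\pi_h(e_i)\}$ satisfies
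\begin{equation}\label{eq:eta}
\eta_h(L_h/16)\ge\lambda_h/(400L_h)\qquad\text{for all large }h .
\end{equation}
If also $|e-e'|\ge3^{-h-2}$ for any two possible values $e,e'$ with
$\pi_h(e)\ne\pi_h(e')$, then {\rm(i)} and {\rm(ii)} of Theorem \ref{thm:onedep}
hold.
\end{lemma}

\begin{proof}
Write $L=L_h$, $\Lambda=[-L,L]$, $n=2L+1$ and $\Lambda_0=[-L/4,L/4]$. The test of
level $h$ selects the cell $W$ of level $h$ containing $\Lambda_0$, if there is
one, and has value $\chi_W$. Different levels use patterns of different lengths.
So by Lemma \ref{lem:key} we can choose $f$ good for all these tests.

There are $L/2$ intervals of length $L$ containing $\Lambda_0$. They lie in
$\Lambda$, and at most one of them is a cell. By (\ref{eq:bias}),
\[
\E\Phi_f\ge\lambda_h/32 .
\]
Any two disjoint subsets of $\Lambda_0$ with at least $m_n$ sites each are
admissible. By (\ref{eq:growth}), both $\lambda_h$ and $3^{-h}$ are $L^{-o(1)}$
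as $h\to\infty$.

Apply (\ref{eq:half}) with $k=L/16$, $J_1=\Lambda_0\cap\{i<-L/8\}$ and
$J_2=\Lambda_0\cap\{i>L/8\}$. For large $h$ we get
$\lambda_h/64\le2n\,\eta_h(k)$, which gives (\ref{eq:eta}).

Now assume the separation of values. Markov's inequality gives
\[
\eta_h(k)\le3^{q(h+2)}\theta_q(k)^q,\qquad
I(i,\{j\})\le\bigl[3^{h+2}\delta_q(i-j)\bigr]^q .
\]
By (\ref{eq:eta}) and (\ref{eq:growth}), at $k=L_h/16$ we have
$\theta_q(k)^q/a_k\ge3^{h^2-q(h+2)}/400\to\infty$. This is (ii).

For (i) we may assume $q\le2$. Suppose that $\Delta=\sum_j\delta_q(j)<\infty$.
For large $h$, apply Lemma \ref{lem:sets} with $J=[0,m_n-1]$ and $S=[0,L/8]$. The
resulting pair lies in $\Lambda_0$, so (\ref{eq:key}) gives
\[
\lambda_h/32\le4n^{-1/2}+20\,m_n^2\,(3^{h+2}\Delta)^q(L/8)^{-\gamma}.
\]
The left side is $L^{-o(1)}$ and the right side is at most $L^{-\gamma+o(1)}$,
with $\gamma>0$. This is a contradiction.
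\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:onedep} and Remark \ref{rem:q1}]
Take $\lambda_h=1$, let $c_h$ consist of ones, and choose $L_h$ and $f$ as above.
Let $\tilde B_i^{(h)}$, $i\in\Z$, $h\ge1$, be further independent fair bits. Put
$B_i^{(h)}=\tilde B_i^{(h)}$, unless $i$ is the last site of a cell $W$ of level
$h$. In that case choose $B_i^{(h)}$ so that the check $\chi_W$ computed from
$B^{(h)}$ equals $1$. Let $e_i$ have the ternary digits
$2U_i,2V_i,2B_i^{(1)},2B_i^{(2)},\ldots.$ This is a stationary causal
representation with innovations $\eps_i=(U_i,V_i,(\tilde B_i^{(h)})_{h\ge1})$.
Two values of $e_i$ that differ in one of the first $h+2$ digits are at least
$3^{-h-2}$ apart. So Lemma \ref{lem:levels} gives (i) and (ii).

Given $(U,V)$, the bits $B_i^{(h)}$ are uniform subject to one parity constraint
for each cell, and different constraints involve disjoint sets of bits. Deleting
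site $0$ removes the constraints of the cells that contain it. Each remaining
constraint belongs to a cell on one side of $0$, and it is determined by $(U,V)$
on that side. Hence $\{e_i\}_{i<0}$ and $\{e_i\}_{i>0}$ are independent. By
stationarity, the sequence is $1$-dependent.

Finally, let $j\ge1$. Resampling $\eps_{i-j}$ can change $B_i^{(h)}$ only if
$j<L_h$ and $i$ is the last site of a cell of level $h$, before or after the
resampling. This has probability at most $2/L_h$. Therefore
$\sum_{j\ge1}\delta_1(j)\le4\sum_h3^{-h-2}<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:normal}]
Use the same bits $U_i,V_i,B_i^{(1)},\ldots$ as the binary digits of a number
$\omega_i$. At a single site they are independent and fair, so $\omega_i$ is
uniform on $[0,1]$. Let $e_i$ be the standard normal quantile of $\omega_i$. This
sequence is $1$-dependent and has a stationary causal representation.

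In any representation, $|\omega_i-\omega_i(k)|\le|e_i-e_i(k)|$. If the first
$h+2$ digits of $\omega_i$ and $\omega_i(k)$ differ, then for any $t>0$ either
$|e_i-e_i(k)|\ge t$ or $\omega_i$ is within $t$ of a multiple of $2^{-h-2}$. Thus
\[
\eta_h(k)\le t^{-q}\theta_q(k)^q+2^{h+3}t .
\]
Under Condition \ref{con:gmc}, the choice $t=\rho^{kq/(1+q)}$ gives
$\eta_h(k)=O(2^h\rho^{kq/(1+q)})$, uniformly in $h$. Since $2^h\le L_h$, this
contradicts (\ref{eq:eta}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:psi}]
All levels now share a single bit $B_i$ at each site. We choose the words $c_h$
so that checks cannot cancel one another on a long interval. Words are added
over $\F_2$.

\emph{Step 1: the parameters.} Suppose that the levels below $h$ have been fixed.
A \emph{lower sum} is a finite sum, possibly empty, of translates of
$c_1,\ldots,c_{h-1}$ in which translates of the same word occupy disjoint
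intervals. Fix an interval of $g$ sites. The translates of $c_l$ that meet it
start in a union of at most $g/L_l+2$ intervals of length $L_l$, and each of
these contains at most one starting point. By (\ref{eq:growth}),
$\sum_lL_l^{-1}\log_2(L_l+1)\le1/2$. So the lower sums have at most
\[
\prod_{l<h}(L_l+1)^{g/L_l+2}\le C_h2^{g/2}
\]
restrictions to the interval, where $C_h$ does not depend on $g$.

Choose $g_h\ge2g_{h-1}$, with $g_0=1$, so that $g_hC_h2^{g_h/2}<2^{g_h}$. Then
some word of length $g_h$ has no cyclic shift among these restrictions. Put
\[
\lambda_h=\frac{2^{-h}}{24}\Bigl(1\wedge\min_{k\le4g_h+1}\bar\psi_k\Bigr).
\]
Choose $L_h>4g_h$ satisfying (\ref{eq:growth}). Let $c_h$ be the periodic
repetition of the chosen word, cut at length $L_h$. Then
\begin{equation}\label{eq:nocancel}
\text{no lower sum agrees with $c_h$ on $g_h$ consecutive sites of $c_h$.}
\end{equation}
When all levels are fixed, choose $f$ by Lemma \ref{lem:levels}.

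\emph{Step 2: no cancellation.} Let $\cC$ be a finite set of cells of levels at
most $h$, and suppose that $c_\cC=\sum_{W\in\cC}c_W$ vanishes on an interval
$\Gamma$. We claim that no cell of $\cC$ meets the interval obtained by removing
$2g_h$ sites from each end of $\Gamma$.

By (\ref{eq:nocancel}) and the disjointness of cells of the same level, a cell of
level $h$ in $\cC$ has fewer than $g_h$ sites in $\Gamma$. It is longer than
$g_h$, so these sites lie at an end of $\Gamma$. Remove $g_h$ sites from each end
of $\Gamma$. The sum over the cells of lower levels vanishes on what is left, and
we can repeat the argument at level $h-1$. Since $g_1+\cdots+g_h\le2g_h$, the
claim follows. Taking $\Gamma$ very long shows that $c_\cC\ne0$ for every nonempty
$\cC$. So the vectors $c_W$ are linearly independent.

\emph{Step 3: the law.} Let $\p_N$ be the measure on $\cA^{[-N,N]}$ whose density
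with respect to the uniform law is
\[
D_N=\prod_{W\subset[-N,N]}(1+\lambda_W\chi_W),
\]
the product being over cells of all levels. By linear independence, the average
of $D_N$ over $B$ is $1$. Thus $\p_N$ is a probability measure under which $U$
and $V$ are independent fair bits. For a finite set $F\subset[-N,N]$, the
conditional density of $B_F$ given $(U,V)$ is
\begin{equation}\label{eq:density}
\sum_{\cC}\prod_{W\in\cC}\lambda_W\chi_W ,
\end{equation}
where $\cC$ ranges over the sets of cells in $[-N,N]$ such that $c_\cC$ is
supported in $F$. For a given two-sided sequence $U$, linear independence allows
at most $2^{|F|}$ finite sets of cells with this support property. So
(\ref{eq:density}) is bounded and is eventually constant in $N$. Hence $\p_N$
converges on cylinder events to a law $\p$ on $\cA^\Z$.

Under $\p$, formula (\ref{eq:density}) holds without the restriction to $[-N,N]$.
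It follows that $\p$ is stationary and that $\E(\chi_W\mid U,V)=\lambda_W$ for
every cell. Put $e_i=4U_i+2V_i+B_i$. Lemma \ref{lem:levels}, with $B^{(h)}=B$ for
all $h$, gives (i) and (ii).

\emph{Step 4: mixing.} Fix $k\ge1$ and $N\ge k$, and let $\Gamma=[1,k-1]$. Let
$h_0$ be the largest level with $4g_{h_0}<k-1$, or $0$ if there is none. For
$h>h_0$ we have $k-1\le4g_h<L_h$. So at most two cells of level $h$ lie neither
in $(-\infty,0]$ nor in $[k,\infty)$. Delete the factors of these cells from
$D_N$, for all $h>h_0$. By linear independence, the result $D'_N$ is again a
probability density. It satisfies
\begin{equation}\label{eq:ratio}
e^{-\tau}\le D_N/D'_N\le e^{\tau},\qquad
\tau=4\sum_{h>h_0}\lambda_h\le(1\wedge\bar\psi_k)/6 .
\end{equation}

We show that the sites $i\le0$ and the sites $i\ge k$ are independent under
$D'_N$. Each remaining factor of level above $h_0$ involves only one of these two
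sets. If $h_0=0$, there is nothing more to prove. Otherwise expand the product
over the levels $h\le h_0$ as a sum over sets $\cC$ of cells, and average over
$B_\Gamma$. Only the sets with $c_\cC=0$ on $\Gamma$ survive. Choose a site $z$
that remains when $2g_{h_0}$ sites are removed from each end of $\Gamma$. By Step
2, no cell of a surviving set contains $z$. A surviving set is therefore exactly
the union of a surviving set of cells to the left of $z$ and a surviving set of
cells to the right of $z$.

The sum is thus a product of two factors. The first depends only on the sites
$i\le0$ and on $(U_i,V_i)$ for $0<i<z$. The second depends only on the sites
$i\ge k$ and on $(U_i,V_i)$ for $z<i<k$. Averaging over $(U,V)$ on $\Gamma$
preserves this product form, which proves the independence.

By (\ref{eq:ratio}), any cylinder events $A$ and $A'$ on the two sides satisfy
\[
e^{-3\tau}\p_N(A)\p_N(A')\le\p_N(A\cap A')\le e^{3\tau}\p_N(A)\p_N(A').
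\]
Let $N\to\infty$ and approximate general events by cylinder events. We obtain
$\psi(k)\le e^{3\tau}-1\le6\tau\le\bar\psi_k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:field}}

Turn $\Z^2$ into the triangular lattice by joining $i$ to $i\pm(1,0)$,
$i\pm(0,1)$ and $i\pm(1,1)$. Let $U_i,V_i$ be independent fair bits, and call $i$
open if $U_i=1$. This is critical site percolation. We use Harris' inequality for
increasing events and the following published facts.
\begin{enumerate}
\item[(a)] All open clusters are finite almost surely \cite{BR}.
\item[(b)] There is $c_0>0$ such that, for all large $L$, each of the following
has probability at least $c_0$: an open left-right crossing of $[-L,L]^2$; an
open circuit around the origin in $\{2L<|i|\le3L\}$; a closed circuit around the
origin in $\{6L<|i|\le7L\}$. These are the Russo--Seymour--Welsh bounds
\cite{BR}.
\item[(c)] The origin is joined to distance $L$ by an open path with probability
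$L^{-5/48+o(1)}$ \cite{LSW}.
\end{enumerate}

\emph{The field.} Given $(U,V)$, let the bits $B_i$ be uniform subject to
\[
\chi_W:=f(W,V_W)(-1)^{\sum_{i\in W}B_i}=1
\qquad\text{for every open cluster }W .
\]
Put $e_i=4U_i+2V_i+B_i$. The field is stationary. It has a finitary
representation, in which the lexicographically last site of each cluster fixes
the parity.

Let $F$ and $F'$ be finite sets at distance greater than $2$. The conditional
density of $B_{F\cup F'}$ given $(U,V)$ is $\prod(1+\chi_W)$, taken over the
clusters contained in $F\cup F'$. Each of these lies in $F$ or in $F'$. The
product over the clusters in $F$ depends only on $B_F$ and on $(U,V)$ within
distance $1$ of $F$, and likewise for $F'$. The two neighborhoods are disjoint,
so the field is $2$-dependent.

For $d>2$, take independent copies of this field on the planes parallel to
$\Z^2\times\{0\}$. The tests below lie in one plane, and Lemmas \ref{lem:key} and
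\ref{lem:sets} allow innovations indexed by $\Z^d$. So the rest of the proof is
the same for all $d\ge2$.

\emph{The tests.} Let $\Lambda=[-8L,8L]^2$ and $n=|\Lambda|$. Each test below
selects an open cluster $W$ that does not touch the boundary of $\Lambda$, and
has value $\chi_W$. Its expectation is therefore the probability that a cluster
is selected.

The crossing test selects the first such cluster, in a fixed order, that contains
a left-right crossing of $[-L,L]^2$. An open crossing and a closed circuit as in
(b) depend on disjoint sets of sites. So this test has expectation at least
$c_0^2$.

For $z\in S=[-L,L]^2$, the test of $z$ selects the cluster of the origin if it
contains $z$ and does not touch the boundary. This happens if $0$ and $z$ are
each joined by an open path to distance $4L$ from themselves, and both circuits
in (b) are present. The open paths and the open circuit can be taken in
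$[-5L,5L]^2$, so they are independent of the closed circuit. By Harris'
inequality and (c), this test has expectation at least $L^{-5/24-o(1)}$,
uniformly in $z$.

There are at most $n$ tests for each $L$. By Lemma \ref{lem:key} and the
Borel--Cantelli lemma, some $f$ is good for all of them for all large $L$. We use
this $f$ to define the field.

\emph{The coupling error.} Let $L=4k$, and let $J_1$ and $J_2$ be the parts of
$[-L,L]^2$ with $i_1<-2k$ and with $i_1>2k$. A crossing has at least $2k$ sites
in each. So for large $k$ the pair is admissible for the crossing test, and
(\ref{eq:half}) gives
\[
c_0^2\le4n^{-1/2}+2n\,\eta(k),\qquad n=(64k+1)^2 .
\]
Hence $\eta(k)\ge ck^{-2}$ for large $k$. Since $\eta$ is nonincreasing, this
holds for all $k\ge1$ after decreasing $c$.

\emph{Non-summability.} Suppose that $\Delta=\sum_j\delta_2(j)<\infty$. The field
is integer-valued, so $I(i,\{j\})\le\delta_2(i-j)^2$. For large $L$, apply Lemma
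\ref{lem:sets} with $q=2$, the set $S$ above and $J=[-m_n,m_n]^2$. Here
$\gamma=1/3$. The lemma gives $z\in S$ with $J$ and $z+J$ disjoint. A path from
$0$ to $z$ has at least $m_n$ sites in each of these squares, so the pair is
admissible for the test of $z$. By (\ref{eq:key}),
\[
L^{-5/24-o(1)}\le4n^{-1/2}+20\,|J|^2\Delta^2|S|^{-1/3}\le L^{-2/3+o(1)} .
\]
This is impossible for large $L$. \qed

\end{document}
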